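\documentclass[12pt]{article}
\usepackage{amsmath}

\def\ti{\tilde}
\def\sq{\ti q}
\def\st{\ti t}
\def\sb{\ti b}
\def\sg{\ti g}
\def\b{\beta}

\begin{document}

\begin{center}
{\Large\bf Maximal bosonic decay rates of\\
\boldmath{$\tilde t_1$} and \boldmath{$\tilde b_1$} squarks in a stable vacuum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the largest width for $\sb_1\to\st_1W^-$ and $\st_1\to\sb_1W^+$
that is compatible with an absolutely stable electroweak vacuum in the
tree-level MSSM. The result is sharp: every smaller value of the relevant
coupling is realized in a vacuum that is stable against all scalar fields
of the model. For heavy squarks this gives a necessary and sufficient
condition for dominance of the $W$ mode. We also bound the sum of the
$W^\pm$ and $H^\pm$ modes for arbitrary $m_A$. With couplings typical of
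the TeV scale and $\tan\b\ge10$, the largest total bosonic width of a
left-handed $\sb_1$ lies between $2.86\%$ and $3.2\%$ of its mass. For
unified gaugino masses these decays can dominate if
$m_{\sg}\ge0.65\,m_{\sb_1}$, and cannot if $m_{\sg}\le0.60\,m_{\sb_1}$.
The bosonic branching ratio of $\st_1$ can reach $96\%$ already at
$\tan\b=3$.
\end{abstract}

% --- introduction ---

We ask how large the decays
\begin{equation}
 \st_1\to\sb_1+(W^+,H^+),\qquad \sb_1\to\st_1+(W^-,H^-)
 \label{modes}
\end{equation}
can become in the MSSM. Their widths were computed in \cite{BMP}. Hidaka
and Bartl \cite{HB,H} found numerically that they can exceed the decays
into a quark and a gluino, neutralino or chargino. Their conditions were
large $|A_{t,b}|$ or $|\mu|$, a heavy gluino and, for $\st_1$, a value of
$\tan\b$ above about 20. Later work added full one-loop corrections
\cite{loop} and LHC decay patterns \cite{LHC}, again at chosen or scanned
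parameter points.

The couplings that enhance (\ref{modes}) also generate charge and colour
breaking minima. Ref.~\cite{HB} imposed the traditional necessary
condition on $A_{t,b}$ \cite{trad}. Stronger conditions are known along
selected field directions \cite{CLM,AFH}, and numerical studies treat
subsets of the fields \cite{BM,HWW}. Such conditions have been used to
bound Higgs couplings \cite{Gupta}. Closest to our analysis is Le Mou\"el
\cite{LM}, who obtained the optimal bound on $A_t$ in the space of three
real fields by a semi-analytic procedure. A test in a subspace does not
establish stability in the other directions, so it does not tell us
whether a given branching ratio can be reached. Here we prove matching
necessary and sufficient conditions in the full field space and deduce the
maximal decay rates. We have not found these results in earlier work.

% --- formulae and notation ---

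We work at tree level, without generation mixing, with parameters
understood as running ones at the squark mass scale. The parameters $\mu$
and $A_f$ may be complex. ``Stable'' means that the electroweak vacuum is a
global minimum of the scalar potential $V$. We take $\tan\b>1$ and write
$s=\sin\b$, $c=\cos\b$, $v=174$~GeV and
\[
 \lambda_0=(g^2+g'^2)/8,\qquad \lambda=\lambda_0\cos^22\b .
\]
With $H_d'$ the conjugate of $H_d$, define $H=sH_u+cH_d'$ and
$\Phi=cH_u-sH_d'$. The quadratic Higgs terms of $V$ are then
\begin{equation}
 m_A^2|\Phi|^2-2\lambda_0\Delta_0\Delta,\qquad
 \Delta=|H_u|^2-|H_d|^2,\quad \Delta_0=v^2|\cos2\b| .
 \label{higgs}
\end{equation}
The vacuum has $|H|=v$, $\Phi=0$ and energy $V_0=-\lambda v^4$.

We treat the two mass patterns of \cite{HB,H} together. The decay is
$\sq'_1\to\sq_1$ with $\sq_1'\simeq\sq_L'$ and $\sq_1\simeq\sq_R$. Thus
$q=t$ for $\sb_1$ decays and $q=b$ for $\st_1$ decays. Put $M=M_{\ti Q}$
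and let $M_R=rM$, $r<1$, be the soft mass of $\sq_R$. We assume
$m_{\sq_R}<m_{\sq_L}$ and $m_{\sq'_L}<m_{\sq'_R}$. Up to a sign, the
trilinear couplings of $\sq_R^*\ti Q$ to $H$ and $\Phi$ are
\begin{equation}
\begin{array}{lll}
 q=t:& T=h_t(A_ts-\mu^*c),& G=h_t(A_tc+\mu^*s),\\[1mm]
 q=b:& T=h_b(A_bc-\mu^*s),& G=h_b(A_bs+\mu^*c).
\end{array}
\end{equation}
The left--right entry of the $\sq$ mass matrix is $vT=m_qX_q$, with
$X_f=A_f-\mu^*\cot\b$ for up-type and $X_f=A_f-\mu^*\tan\b$ for down-type
sfermions.

The width of the $W$ mode is \cite{BMP,HB}
\begin{equation}
 \Gamma_W=\frac{g^2\cos^2\theta_{\sq}\cos^2\theta_{\sq'}}{32\pi m_W^2}\,
 \frac{\kappa^3(m_{\sq'_1}^2,m_{\sq_1}^2,m_W^2)}{m_{\sq'_1}^3},
 \label{GW}
\end{equation}
where $\cos\theta$ is the left-handed component of the lighter state and
$\kappa^2(x,y,z)=(x-y-z)^2-4yz$. By the heavy limit we mean $v/M\to0$ at
fixed ratios of the supersymmetric masses. There
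$\cos\theta_{\sq}\simeq v|T|/(M^2-M_R^2)$ and
$\cos\theta_{\sq'}\simeq1$. In units of $M/16\pi$ the standard two-body
widths become
\begin{align}
 R_W&=(1-r^2)\frac{|T|^2}{M^2},\qquad
 R_H=k(1-r^2)\frac{|G|^2}{M^2},\label{R}\\
 F&=\tfrac83g_s^2\,\Pi(m_{\sg})+\tfrac32g^2\,\Pi(M_2)
   +\tfrac1{18}g'^2\,\Pi(M_1)+(h_t^2+h_b^2)\,\Pi(\mu).\label{F}
\end{align}
Here $F$ is the sum of the fermionic modes, with $\Pi(m)=(1-|m|^2/M^2)^2$
for $|m|<M$ and zero otherwise. The factor
$k=\kappa(M^2,M_R^2,m_A^2)/(M^2-M_R^2)$ is set to zero if $m_A\ge M-M_R$.
As in \cite{HB} we neglect three-body decays. The bosonic branching ratio
is $B=R/(R+F)$ with $R=R_W+R_H$.

To describe the potential, let $y=|\sq_L|^2$ and $z=|\sq_R|^2$. Let $x$ be
the squared norm of the neutral Higgs fields and $\sigma$ the fraction of
it in $H_d$. For squarks aligned in colour, the mass term, the coefficient
of $x$ and the pure squark quartic are
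\begin{align}
 N&=M^2y+M_R^2z,\nonumber\\
 \ell_\sigma&=h_q^2\sigma_q(y+z)
   +(\sigma-\tfrac12)\bigl[(g^2I_3^q-\tfrac16g'^2)y+g'^2e_qz\bigr],
   \label{NlP}\\
 P&=h_q^2yz+\tfrac16g_s^2(y-z)^2+\tfrac18g^2y^2
   +\tfrac1{72}g'^2(y-6e_qz)^2,\nonumber
\end{align}
where $\sigma_t=1-\sigma$ and $\sigma_b=\sigma$. Along $H$ we have
$\sigma=c^2$, and we write
\[
 \ell\equiv\ell_{c^2}=ay+bz,\qquad E=2\sqrt{\lambda P},\qquad
 K=\ell+E,\qquad p=P(1,0).
\]
Let $a'$ be the coefficient $a$ for the flavour $q'$. We assume
\begin{equation}
 g'\le g,\qquad h_t^2\ge\tfrac14g^2+2\sqrt{\lambda_0p},\qquad
 M_R^2>v^2\max_{y+z=1}(\ell+2E).
 \label{hyp}
\end{equation}
For the couplings used below, $h_t^2\ge0.35$ and $M_R\ge190$~GeV suffice.
Since $\lambda_0,p\ge g^2/8$, Eq.~(\ref{hyp}) gives $h_t^2\ge g^2/2$.
Together with $s^2>|\cos2\b|$ this gives $a,b,a'>0$. By (\ref{NlP}), the
sums $a'+a$ and $a'+b$ are both at least $|\cos2\b|(h_t^2-g^2/4)$. Hence
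\begin{equation}
 a'+\min(a,b)\ge2\sqrt{\lambda p}.
 \label{key}
\end{equation}

% --- results ---

\medskip
Our first result is the exact range of $T$. Define
\begin{equation}
 T_c^2=\min_{y,z>0}\frac{K\,(N-Ev^2)}{yz},
 \label{Tc}
\end{equation}
which is a minimum over the single ratio $z/y$.

\medskip\noindent
(i) {\it If $|T|>T_c$, the vacuum is not stable, whatever the other
parameters are. If $|T|<T_c$, then for any given $\mu$ and $A_f$ it is
stable against all MSSM scalar fields, provided $m_A$ and the soft masses
of the sfermions other than $\ti Q$ and $\sq_R$ are large enough.}

\medskip
To show this, denote by $\chi$ the doublet $\Phi$ together with those other
sfermions, and first set $\chi=0$. We rotate $H$ into its neutral component
but keep all components of the colour triplets $L=\sq_L$, $S=\sq'_L$ and
$\rho=\sq_R$. Put $w=|S|^2$ and $|\rho^\dagger L|^2=\gamma yz$, so that
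$0\le\gamma\le1$. Then
\begin{equation}
 V-V_0=\lambda(x-v^2)^2+N+M^2w+x(\ell+a'w)
 +2\sqrt x\,{\rm Re}(T\rho^\dagger L)+{\cal P},
 \label{V}
\end{equation}
where ${\cal P}$ is the sum of the squared $F$ and $D$ terms built from the
squarks alone.

For the first claim take $S=0$, $\gamma=1$, and choose the phase so that
the cubic term is negative. Let $(y,z)$ realize the minimum in (\ref{Tc}).
Set $x=(N-Ev^2)/K$, which exceeds $v^2$ by (\ref{hyp}), and give the
squarks the squared norms $(\xi y,\xi z)$ with
$\xi=(x-v^2)\sqrt{\lambda/P}$. Eq.~(\ref{V}) becomes
\[
 V-V_0=\xi\bigl[N-Ev^2+xK-2|T|\sqrt{xyz}\bigr]
 =2\xi\sqrt{xyz}\,(T_c-|T|),
\]
which is negative for $|T|>T_c$.

For the second claim we begin by showing that (\ref{V}) is non-negative for
$|T|\le T_c$. The case $yz=0$ is immediate. For $x\le v^2$ we have
\[
 V-V_0\ge N-Ev^2+xK-2|T|\sqrt{xyz}\ge2(T_c-|T|)\sqrt{xyz}.
\]

For $x\ge v^2$ we must control the field $S$ and the colour misalignment,
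both of which can lower ${\cal P}$. Drop from ${\cal P}$ the term
$h_q^2|\rho^\dagger S|^2$ and the two off-diagonal $SU(2)$ $D$ terms. What
remains is the squared length of a sum of two vectors, one built from
$(L,\rho)$ and one from $S$. The second has length $\sqrt p\,w$. The
squared length of the first is linear in $\gamma$, non-negative at
$\gamma=0$ and equal to $P$ at $\gamma=1$. It is therefore at least
$\gamma P\ge\gamma^2P$. The triangle inequality gives
\[
 \sqrt{\cal P}\ge\gamma\sqrt P-\sqrt p\,w .
\]
Put $K'=\ell+a'w+2\sqrt{\lambda{\cal P}}$ and $\nu=w/(y+z)$. Using
(\ref{key}),
\[
 (1+\nu)K'\ge K'+\nu\ell
 \ge\ell+\gamma E+w\bigl[a'+\min(a,b)-2\sqrt{\lambda p}\bigr]\ge\gamma K .
\]
We also have $\lambda(x-v^2)^2+{\cal P}\ge2\sqrt{\lambda{\cal P}}\,(x-v^2)$
and $M^2w\ge\nu(N-Ev^2)$. Therefore
\begin{align*}
 V-V_0&\ge N+M^2w+v^2\ell+(x-v^2)\frac{\gamma K}{1+\nu}
        -2|T|\sqrt{\gamma xyz}\\
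 &\ge(1+\nu)(N-Ev^2)+\frac{\gamma xK}{1+\nu}-2|T|\sqrt{\gamma xyz}\\
 &\ge2(T_c-|T|)\sqrt{\gamma xyz}.
\end{align*}
Since (\ref{V}) is linear in $|T|$ at fixed phase, interpolation between
$|T|=0$ and $|T|=T_c$ yields
\begin{equation}
 V-V_0\ge\Bigl(1-\frac{|T|}{T_c}\Bigr)
 \bigl[\lambda(x-v^2)^2+M_R^2(y+w+z)\bigr]\qquad(\chi=0).
 \label{strict}
\end{equation}

We now restore $\chi$. By (\ref{higgs}), raising the masses in (i) only
adds non-negative terms to $V$. It thus suffices to give them a common
value $m_0$, which enters as $m_0^2|\chi|^2$. Let $\varphi$ denote all
scalars and $V_4$ the quartic part of $V$.

The quartic $V_4$ has no nonzero flat direction with $\chi=0$. Indeed,
$V_4=0$ requires $x=0$ and $\rho^\dagger L=\rho^\dagger S=0$. It also
requires $LL^\dagger+SS^\dagger-\rho\rho^\dagger$ to be a multiple of the
unit matrix in colour space. If $\rho\ne0$, this matrix is negative on
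$\rho$ and non-negative on its orthogonal complement, which is impossible.
If $\rho=0$, its rank is at most two, so $L=S=0$. By continuity on the
unit sphere there is an $\eta>0$ such that $V_4\ge\eta|\varphi|^4$ in the
cone $|\chi|^2\le\eta|\varphi|^2$.

Every cubic term of $V$ is a field times a derivative of the Yukawa
superpotential, and the squares of these derivatives are part of $V_4$. The
cubic terms are thus bounded by a constant times $|\varphi|\sqrt{V_4}$.
Hence
\[
 V\ge\tfrac12V_4-m_*^2|\varphi|^2+m_0^2|\chi|^2
\]
with $m_*$ independent of $m_0$. For $\eta m_0^2>m_*^2$ this tends to
infinity at large $|\varphi|$, both inside and outside the cone.

By (\ref{strict}), for large $m_0$ the Hessian at the vacuum is positive
definite transverse to the gauge orbit. So $V>V_0$ on an open neighbourhood
of the orbit, apart from the orbit itself, and this remains true as $m_0$
grows. Outside this neighbourhood the sets $\{V\le V_0\}$ are compact and
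shrink with $m_0$. A point common to all of them would have $\chi=0$,
contradicting (\ref{strict}). They are therefore empty beyond a finite
$m_0$, which proves (i).

\medskip
The maximal width follows. In (\ref{GW}), raising $|T|$ raises
$\cos^2\theta_{\sq}$ and lowers $m_{\sq_1}$. Mixing in the $\sq'$ sector
lowers both $\cos^2\theta_{\sq'}$ and $m_{\sq_1'}$. The ratio
$\kappa/m_{\sq'_1}$ is twice the decay momentum, so it grows with the
parent mass and falls with the daughter mass. For any $\mu$ we can adjust
$T$ and $X_{q'}$ through $A_q$ and $A_{q'}$, and the gaugino masses do not
enter $V$. This gives:

\medskip\noindent
(ii) {\it At fixed $M$, $M_R$ and $\tan\b$, the supremum of $\Gamma_W$ over
stable vacua is Eq.~(\ref{GW}) at $|T|=T_c$, $X_{q'}=0$. In the heavy
limit,
\begin{equation}
 R_W^{\max}=(1-r^2)\min_{y,z>0}\frac{(y+r^2z)K}{yz},\qquad
 B_W^{\max}=\frac{R_W^{\max}}{R_W^{\max}+F}.
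 \label{Rmax}
\end{equation}
For given $\mu$ and gaugino masses, a stable vacuum in which the $W$ mode
exceeds $50\%$ exists if and only if $R_W^{\max}>F$.}

\medskip
Next we allow the $H^\pm$ mode to be open. We obtain:

\medskip\noindent
(iii) {\it Choose any $x,y,z>0$ and any $C\ge(M-M_R)^2x/N$. Put
\[
 \epsilon=1+C-3(C/4)^{1/3},\qquad
 K_\sigma=\ell_\sigma+\lambda_0x+P/x,\qquad \delta=1-K_1/K_0 .
\]
In the heavy limit, every stable vacuum satisfies, for all $m_A$, $\mu$ and
$A_f$,
\begin{equation}
 R\le(1-r^2)\frac{y+r^2z}{yz}\times
 \begin{cases}
 (1+\epsilon)\max(K_0,K_1)&\text{always},\\[1mm]
 K_0\Bigl(1+\dfrac{\epsilon\delta\cos^2\b}{\delta-\epsilon}\Bigr)
 &\text{if }\delta>\epsilon .
 \end{cases}
 \label{total}
\end{equation}}

The idea is to test stability along a Higgs direction chosen according to
the two decay couplings. Set $v=0$ and take neutral fields
$(H,\Phi)=\sqrt x\,(n_1,n_2)$ with $|n|=1$ and $\tau=|n_2|^2$. For aligned
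squarks the quartic part of $V$ is
$\lambda_0(1-2\sigma)^2x^2+x\ell_\sigma+P\le xK_\sigma$. The usual
discriminant condition for $V\ge0$ along a ray \cite{GHS} gives, with the
phases chosen to add,
\begin{equation}
 \bigl(|Tn_1|+|Gn_2|\bigr)^2\le\frac{(N+m_A^2x\tau)K_\sigma}{yz}.
 \label{ray}
\end{equation}
For $k>0$ choose $(|n_1|,|n_2|)\propto(|T|,k|G|)$. The left side then
equals
\[
 (|T|^2+k|G|^2)\,[1+(k^{-1}-1)\tau].
\]
Put $u=m_A^2/(M-M_R)^2<1$. The factorization of $\kappa^2$ gives
$k\le\sqrt{1-u}$. The inequality of arithmetic and geometric means gives
$C(1-u)+(1-u)^{-1/2}\ge3(C/4)^{1/3}$. Hence $\epsilon\ge0$ and
$Cu\le\epsilon+k^{-1}-1$, so that
\[
 1+m_A^2x\tau/N\le1+Cu\tau\le(1+\epsilon\tau)\,[1+(k^{-1}-1)\tau].
\]
The last bracket cancels in (\ref{ray}), and with it the dependence on
$m_A$:
\[
 |T|^2+k|G|^2\le(1+\epsilon\tau)NK_\sigma/(yz).
\]
For $k=0$ the same inequality follows by taking $n_2=0$. Since
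$K_\sigma=K_0(1-\delta\sigma)$, the first line of (\ref{total}) follows.
For the second line, the definition of $\Phi$ gives
$\sqrt\tau\le c+\sqrt\sigma$, and thus
\[
 (1+\epsilon\tau)(1-\delta\sigma)\le1+\epsilon(c+\sqrt\sigma)^2-\delta\sigma
 \le1+\frac{\epsilon\delta c^2}{\delta-\epsilon}.
\]

\medskip
Statement (i) does not specify how heavy the other scalars must be. The
following smaller region is fully explicit and holds at finite $v$. For
each soft sfermion mass $m$ put $\hat m^2=m^2-m_Z^2/2$, assumed positive.

\medskip\noindent
(iv) {\it The vacuum is stable against all MSSM scalar fields if
\begin{equation}
 |\mu|\le m_A\,sc,\qquad |X_t|\le\hat m_{\ti Q}+\hat m_{\ti U},\qquad
 |X_b|\le\hat m_{\ti D}-\hat m_{\ti Q},
 \label{suff}
\end{equation}
and $|X_f|\le\hat m_{\ti f_R}$ for all other flavours.}

\medskip
A sufficient condition close to the second one is known in the three-field
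space \cite{LM}. To prove (iv), bound the electroweak $D$ terms by
$Z^2\ge2\Delta_0Z-\Delta_0^2$. For $U(1)$ take
$Z=\Delta+2\sum_iY_i|\varphi_i|^2$, summed over sfermions. For $SU(2)$ take
$Z=|\sum\varphi^\dagger\vec\tau\varphi|$, which is at least $\Delta$ minus
the squared norms of the sfermion doublets. The terms linear in $\Delta$
cancel against (\ref{higgs}), and the constants add up to $V_0$. Each
sfermion mass squared is lowered by at most
$\Delta_0(g^2+g'^2)/4\le m_Z^2/2$. We drop the colour $D$ term.

Let ${\cal W}=\sum_f{\cal W}_f$ be the Yukawa superpotential. Insert
$H_d'=(cH_u-\Phi)/s$ and $H_u=(sH_d'+\Phi)/c$ in the cubic terms
proportional to $\mu$. The cubic part of $V$ becomes
$2\,{\rm Re}\sum_fX_f{\cal W}_f$ plus terms bounded by
\[
 2|\mu||\Phi|\bigl(|\partial{\cal W}/\partial H_u|/s
 +|\partial{\cal W}/\partial H_d|/c\bigr).
\]
Completing the squares with the two Higgs $F$ terms costs
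$|\mu|^2|\Phi|^2/(sc)^2$, which is covered by $m_A^2|\Phi|^2$. Each
sfermion multiplet contributes
$|\partial_i{\cal W}|^2+\hat m_i^2|\varphi_i|^2
\ge2\hat m_i|\varphi_i\partial_i{\cal W}|$. For $\ti Q,\ti U,\ti D$ these
bounds add up to
\[
 2\hat m_{\ti Q}|{\cal W}_t+{\cal W}_b|+2\hat m_{\ti U}|{\cal W}_t|
 +2\hat m_{\ti D}|{\cal W}_b| .
\]
By (\ref{suff}) there is a $\zeta$ with $|\zeta|\le\hat m_{\ti Q}$ and
$|X_t-\zeta|\le\hat m_{\ti U}$, and then $|X_b-\zeta|\le\hat m_{\ti D}$.
The sum is therefore at least $2|X_t{\cal W}_t+X_b{\cal W}_b|$. For the
other flavours the singlet term alone suffices. Hence $V\ge V_0$.

% --- numerical values ---

\medskip
We now evaluate these results in the heavy limit for
\[
 g_s^2=1,\qquad g^2=0.40,\qquad g'^2=0.13,\qquad h_t^2=0.70,
\]
which are typical values at a few TeV. We use the identity
\begin{equation}
 \min_{y,z>0}\frac{(y+r^2z)(k_1y+k_2z)}{yz}
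 =\bigl(\sqrt{k_2}+r\sqrt{k_1}\bigr)^2 .
 \label{CS}
\end{equation}

For $\sb_1$ decays, $P=0.21847y^2+0.35222yz+0.19556z^2$, which gives
\[
 0.4352(y+z)\le\sqrt P\le0.4675y+0.4423z .
\]
At $\tan\b=10$ we have $K=0.60567y+0.65059z+0.50459\sqrt P$, so (\ref{CS})
yields
\begin{equation}
 0.932+0.908\,r\le T_c/M\le0.935+0.918\,r .
 \label{Tnum}
\end{equation}
The lower bound holds for all $\tan\b\ge10$, because $K$ grows with
$\tan\b$ at fixed $h_t$. At $\tan\b=10$ we find $R_W^{\max}=1.44$ for
$r=1/2$ and $0.87$ for $r\to0$. The traditional condition
$A_t^2\le3(M^2+M_R^2)$ would allow about $2.0$ and $2.1$.

For the total width at $\tan\b\ge10$ we use the second line of
(\ref{total}) with $C=27/16$, i.e.\ $\epsilon=7/16$, and
$K_0-K_1=0.5217y+0.6133z$. There are two ranges of $r$.

For $r\ge0.4$ take $(y,z)=(r,1)$ and $x=\sqrt{P/\lambda_0}\le1.82(1+r)$.
This $C$ is admissible since $1.82(1-r)^2/r<27/16$. We have
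$K_0\le0.885(1+r)$ and $\delta>0.58$. Together with (\ref{Tnum}), the
supremum $R^{\max}$ of $R$ over stable vacua obeys
\begin{equation}
 0.84\le\frac{R^{\max}}{(1-r^2)(1+r)^2}\le0.91\qquad(0.4\le r<1).
 \label{two}
\end{equation}
The denominator is at most $27/16$, so $R<1.54$ in this range.

For $r\le0.4$ take $(y,z)=(1,3)$ and $x=C(1+3r^2)/(1-r)^2$. Then $K_0<4.5$
and $\delta>0.52$, so the bracket in (\ref{total}) is below $1.028$.
Moreover
\[
 (1-r^2)(1+3r^2)K_0\le2.581(1+2r^2)+1.799(1-r)^2
 +0.112(1+3r^2)^2\,\frac{1+r}{1-r}.
\]
The right side is convex and below $4.63$ at both endpoints, so $R<1.59$.

Maximizing over $r$ as well as over all other parameters, we conclude that
\begin{equation}
 1.44\le\sup R<1.6,\qquad\text{i.e.}\qquad
 0.0286\le\sup\frac{\Gamma_W+\Gamma_H}{m_{\sb_1}}<0.032 .
 \label{ceiling}
\end{equation}
At $r=1/2$ the choice $(x,y,z)=(5.07,1,2)$, $C=0.85$ gives the sharper
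result $1.44\le R^{\max}<1.462$. Opening the $H^-$ channel can thus raise
the maximal width there by at most about $1.5\%$.

Eq.~(\ref{ceiling}) fixes how light the gluino may be. Take unified gaugino
masses, $M_2=(g^2/g_s^2)m_{\sg}$ and $M_1=\frac53(g'^2/g_s^2)m_{\sg}$. For
$m_{\sg}\ge0.65M$ and $|\mu|>M$, Eq.~(\ref{F}) gives $F<1.42$, so stable
vacua with $B>50\%$ exist. For $m_{\sg}\le0.60M$ it gives $F>1.63$, so none
exists for any $r$, $m_A$, $\mu$ or $A_f$. Dominance therefore persists
well after the gluino channel opens.

An explicit example is $\tan\b=10$, $h_b^2\simeq0.02$ and
\[
 (M_{\ti Q},M_{\ti U},M_{\ti D},X_t,\mu,m_A)=(4,\,2,\,5,\,5.9,\,0.5,\,5.1)
 ~{\rm TeV},
\]
with all other $X_f=0$ and the other sfermions at any masses above $m_Z$.
This point is stable by (iv) and has $R_W=1.13$. If all gauginos are
heavier than $\sb_1$, then $B=62\%$ although the higgsinos are light.
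Lowering only the gluino mass to $3.3$~TeV leaves $B=54\%$.

For $\st_1$ decays, $T_c$ does not vanish as $h_b\to0$, because the $D$
terms alone can support the coupling. At $h_b=0$ the form
$P=0.21847y^2-0.32611yz+0.17389z^2$ is positive definite. The
Cauchy--Schwarz inequality with the vector $(1,\frac32)$ gives
$\sqrt P\ge-0.0753y+0.2816z$. Since $K$ increases with $h_b$, we have
$K\ge|\cos2\b|(0.0720y+0.1666z)$ for every $h_b$. By (\ref{CS}),
\begin{equation}
 R_W^{\max}\ge0.22\,|\cos2\b|\qquad(r=1/2).
\end{equation}
If the bino is the only open fermionic channel, then $F<0.0073$ and $B$ can
reach $96\%$ for any $\tan\b\ge3$. With the ratio $M_2/M=2/3$ of
\cite{HB,H}, a closed gluino channel and $|\mu|>M$, we have $F<0.193$, so
dominance is possible for any $\tan\b\ge4$. Large $\tan\b$ is thus not
required. The price is a large mixing parameter, $|X_b|\simeq35M$ for
$|T|\simeq M/2$, together with heavy $\chi$ fields.

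In the other direction, take $(y,z)=(1,3)$, $h_b\le1$ and
$m_b/v\le0.02$. Then $K<1.182$, and $(1-r^2)(1+3r^2)\le4/3$ gives
$R_W^{\max}<0.53$ for all $r$. This is less than $F$ whenever $M_2\le0.2M$
or $|\mu|\le0.3M$. A light wino or higgsino therefore excludes dominance of
$\st_1\to\sb_1W^+$ in any stable vacuum. For $r=1/2$ and $h_b^2\le0.2$, the
first line of (\ref{total}) with $(x,y,z)=(3,1,2)$ and $C=1/2$ gives
$R<0.49$. In that case the exclusion extends to the sum of both bosonic
modes.

The reference points of \cite{H} do not themselves establish dominance in a
stable vacuum. To see this we use a direction of the type studied in
\cite{CLM}, with $|H_u^0|=|H_d^0|=h$, $y=z=\xi$ and the phases chosen to
add. With $P_1=h_q^2+\lambda_0$,
\begin{align*}
 V-V_0\le{}&m_A^2(s+c)^2h^2+\lambda v^4+\xi^2P_1\\
 &+\xi\bigl[M^2+M_R^2+2h_q^2h^2-2h_q(|A_q|+|\mu|)h\bigr].
\end{align*}
Minimizing over $\xi$, using $\sqrt{A^2+B^2}\le|A|+|B|$ and then minimizing
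over $h$, we find that stability requires
\[
 |A_q|+|\mu|\le\sqrt{2\bigl(M^2+M_R^2+2v^2\sqrt{\lambda P_1}\bigr)}
 +m_A(s+c)\sqrt{P_1}/h_q .
\]
For $(M,M_R,m_A)=(600,400,150)$~GeV, $\tan\b=30$ and
$0.1\le h_q^2\le1.1$, the right side is below $1250$~GeV. The two points
have $|A|+|\mu|=1500$ and $1600$~GeV. If their inputs are read as
Lagrangian parameters, they are at best metastable.

Our statements concern the tree-level potential and widths. Loop
corrections beyond those contained in the running parameters will shift the
numbers, especially for large $|X_b|$. We have not imposed the measured
Higgs mass or collider and flavour limits. A long-lived metastable vacuum
\cite{BM,HWW} can exceed our upper bounds, while the existence statements
are unaffected by allowing one. We do not claim that (\ref{total}) is sharp
for $\st_1$ decays with an open $H^+$ channel.

% --- conclusions ---

In conclusion, the numerical finding of \cite{HB,H} that the decays
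(\ref{modes}) can dominate is replaced, for the $W$ mode, by the necessary
and sufficient condition $R_W^{\max}>F$, with stability proved in the full
scalar field space. For $\sb_1$ the total bosonic width is bounded by about
$3\%$ of the mass for every $m_A$, and this bound is nearly saturated.
Neither a closed gluino channel for $\sb_1$ nor a large $\tan\b$ for
$\st_1$ is needed for dominance. A measured rate clearly above these limits
would point to a metastable vacuum or to physics beyond the MSSM.

\begin{thebibliography}{99}

\bibitem{BMP}
A. Bartl, W. Majerotto, and W. Porod, Z. Phys. C 64 (1994) 499;
C 68 (1995) 518 (E).

\bibitem{HB}
K. Hidaka and A. Bartl, Phys. Lett. B 501 (2001) 78; hep-ph/0012021.

\bibitem{H}
K. Hidaka, hep-ph/0109083.

\bibitem{loop}
A. Arhrib and R. Benbrik, hep-ph/0511116;
T. Fritzsche, S. Heinemeyer, H. Rzehak, and C. Schappacher,
arXiv:1111.7289.

\bibitem{LHC}
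J. Guo, Z. Kang, J. Li, and T. Li, arXiv:1308.3075;
J. Eckel, S. Su, and H. Zhang, arXiv:1411.1061.

\bibitem{trad}
J.-M. Fr\`ere, D. R. T. Jones, and S. Raby, Nucl. Phys. B 222 (1983) 11;
J.-P. Derendinger and C. A. Savoy, Nucl. Phys. B 237 (1984) 307.

\bibitem{CLM}
J. A. Casas, A. Lleyda, and C. Mu\~noz, Nucl. Phys. B 471 (1996) 3;
hep-ph/9507294.

\bibitem{AFH}
W. Altmannshofer, C. Frugiuele, and R. Harnik, arXiv:1409.2522, Appendix B.

\bibitem{BM}
N. Blinov and D. E. Morrissey, arXiv:1310.4174.

\bibitem{HWW}
W. G. Hollik, G. Weiglein, and J. Wittbrodt, arXiv:1812.04644.

\bibitem{Gupta}
R. S. Gupta, S. J\"ager, Y. Kats, G. Perez, and E. Stamou,
arXiv:1512.05332.

\bibitem{LM}
C. Le Mou\"el, hep-ph/0101351; hep-ph/0103341.

\bibitem{GHS}
J. F. Gunion, H. E. Haber, and M. Sher, Nucl. Phys. B 306 (1988) 1.

\end{thebibliography}
\end{document}
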